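\documentclass{scrarticle}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newcommand\FF{\mathbb F}
\newcommand\Fb{\overline{\FF}}
\newcommand\p{\mathfrak p}
\newcommand\q{\mathfrak q}
\newcommand\cO{\mathcal O}
\newcommand\cC{\mathcal C}
\newcommand\cD{\mathcal D}
\newcommand\cE{\mathcal E}
\newcommand\cK{\mathcal K}
\newcommand\cP{\mathcal P}
\newcommand\cY{\mathcal Y}
\newcommand\cZ{\mathcal Z}
\newcommand\eps{\varepsilon}
\newcommand\ET{E^{\sim}}
\newcommand\logT{\log^{\sim}}
\newcommand\Lie{\operatorname{Lie}}
\newcommand\Aff{\operatorname{Aff}}
\newcommand\ch{\operatorname{char}}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{thmA}{Theorem}
\renewcommand\thethmA{\Alph{thmA}}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{deftn*}{Definition}
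\newtheorem*{rem*}{Remark}
\newtheorem{ex}[thm]{Example}

\title{Wieferich primes and special $L$-values\\ of Anderson modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a small Drinfeld module over $\FF_q[t]$ on which $1$ is not torsion, Caruso, Gazda and Lucas showed that the valuation of the special $\p$-adic $L$-value is the order to which $\p$ is Wieferich. We prove a formula of this kind for every Anderson $t$-module, over every finite extension of $\FF_q(t)$ and at every place.

In the same generality, we prove that the special value is a $\p$-adic unit for all but $O(q^{(1-\eta)d})$ places $\p$ of degree $d$, for some $\eta>0$.
\end{abstract}

\tableofcontents

\section{Introduction}

An odd prime $p$ is \emph{Wieferich} when $2^{p-1}\equiv1\pmod{p^2}$, that is, when $2$ is not a topological generator of the pro-$p$ part of $\mathbb Z_p^\times$. Only two such primes are known, yet the existence of infinitely many other primes was established only recently~\cite{bachmann}. Replacing $2$ by the units of a number field leads to the normalized $p$-adic regulator of Gras~\cite{gras}. Over a totally real field, it controls the valuation of the residue of the $p$-adic zeta function.

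Let $\FF$ be a field with $q$ elements, $A=\FF[t]$ and $K=\FF(t)$. For $q>2$, Thakur~\cite{thakur} found that a prime $\p$ of $A$ is Wieferich for the Carlitz module exactly when it divides $\zeta_\p(1)$. Caruso, Gazda and Lucas extended this to Drinfeld modules $\phi_t=t+g_1\tau+\dots+g_r\tau^r$ over $A$ that are \emph{small}, meaning that $\deg g_i\le q^i$ for all~$i$. Write $c_\p(\phi)$ for the largest $c$ such that the point $1$ has the same annihilator modulo $\p$ and modulo $\p^{c+1}$. Write $L_\p^*(\phi;1)$ for the first nonzero Taylor coefficient at $T=1$ of the $\p$-adic $L$-series $L_\p(\phi;T)$.

\begin{thm*}[{\cite{CGL}}]
Suppose that $\phi$ is small, that $1$ is not torsion, and that $\deg\p>1$ if $q=2$. Then $v_\p(L_\p^*(\phi;1))=c_\p(\phi)$.
\end{thm*}

For other Drinfeld modules over $A$ they give variants in which the base point is derived from a Taelman unit. They leave larger base fields and higher dimensions for future work.

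\paragraph{Objectives and results.}
We remove all the hypotheses of this theorem, and we then determine both sides for almost every place.

Let $\cO$ be the integral closure of $A$ in a finite extension of $K$, separable or not. Let $E$ be any Anderson $t$-module with coefficients in $\cO$. It need not be abelian, pure or uniformizable. In this setting the base point has to be replaced by a module of points, and we follow the pattern of the normalized regulator.

\begin{deftn*}
Put $\widehat E_\p=\varprojlim_j A_\p\otimes_AE(\cO/\p^j\cO)$. For a submodule $\Gamma\subset E(\cO)$, the \emph{ordic valuation} $c_\p(\Gamma)$ is the length of the torsion submodule of the $A_\p$-module $\widehat E_\p/A_\p\Gamma$. The place $\p$ is \emph{Wieferich for $\Gamma$} if $c_\p(\Gamma)>0$.
\end{deftn*}

Under the hypotheses of the theorem above, $c_\p(A\cdot1)=c_\p(\phi)$ (Lemma~\ref{lem:compare}).

The modules that we need come from the $T$-twisted form $\ET$ of $E$. Let $E^{[k]}$ be the Anderson module $\ET/(T-1)^k$, and let $\Gamma_k\subset E^{[k]}(\cO)$ be the image of the $T$-twisted Taelman units (see Subsection~\ref{ssec:review}). The module $\Gamma_k$ is finitely generated and does not depend on $\p$. For $k=1$ it is the module of Stark units of~\cite{ATR}, viewed in $E(\cO)$. When $k$ is a power of the characteristic, it is a module of points of $E$ itself over $\cO\otimes_\FF\FF_{q^k}$.

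\begin{thmA}\label{thm:A}
Let $\p$ be any place of $A$, and let $\rho$ be the order of vanishing of $L_\p(E;T)$ at $T=1$.
\begin{enumerate}
\item For all $k\ge\rho$, we have $v_\p\big(L_\p^*(E;1)\big)=c_\p(\Gamma_{k+1})-c_\p(\Gamma_k)$.
\item For all $k>\rho$, the place $\p$ divides $L_\p^*(E;1)$ if and only if it is Wieferich for $\Gamma_k$.
\end{enumerate}
\end{thmA}

\begin{rem*}
The theorem of \cite{CGL} is recovered in Subsection~\ref{ssec:small}. When $\rho=0$ we get $v_\p(L_\p(E;1))=c_\p(\Gamma_1)$, which is close to the $\p$-adic class formula of Lucas~\cite{lucas}. The point of Theorem~\ref{thm:A} is that it reaches the leading coefficient whatever the order of vanishing. Its proof is modelled on Iwasawa's description of local units modulo cyclotomic units. See \cite{AT} for a Carlitz analogue of that description, and \cite{KO} for Iwasawa-type formulas for class modules.
\end{rem*}

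Call a set of places \emph{thin} if, for some $\eta>0$, it has $O(q^{(1-\eta)d})$ elements of degree $d$. A thin set has density zero. Most of the paper is devoted to the next result.

\begin{thmA}\label{thm:B}
For every $E$, the special value $L_\p^*(E;1)$ is a $\p$-adic unit for all $\p$ outside a thin set. Moreover, for all large $k$, the places that are Wieferich for $\Gamma_k$ form a thin set.
\end{thmA}

For the Carlitz module over $A$ with $q>2$, a degree count of Angl\`es and Ould Douh~\cite{AO} gives a positive proportion of places with $\p\nmid\zeta_\p(1)$. Conditional results on non-Wieferich primes of Drinfeld modules over $A$ are in~\cite{lucas2}. In these cases a single $\p$-adic logarithm is involved. In Theorem~\ref{thm:B} the special value is a Taylor coefficient, of unknown index, of a determinant of logarithms. We show that it suffices to know its nonvanishing at \emph{one} place, which holds by definition.

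We start from Anderson's trace formula, as Caruso and Gazda do in~\cite{CG}. It expresses $L_\p(E;T)$ modulo $\p$ through a product of $\deg\p-1$ Frobenius twists of a fixed matrix. We bound the number of zeros of this expression by Stepanov's method. The models for that step are Bombieri's account~\cite{bombieri} and Heath-Brown's treatment of the truncated logarithm~\cite{HB}. It requires a zero estimate of the type proved by Nishioka~\cite{nishioka} for Mahler functions in characteristic zero, and we give a direct proof of the one we need.

\paragraph{Notations.}
A \emph{place} is a monic irreducible $\p\in A$. We write $v_\p$, $A_\p$, $K_\p$ and $\FF_\p$ for its valuation, completions and residue field, and $K_\p\langle T\rangle$ for the Tate algebra. We set $\eps=T-1$ and fix an algebraic closure $\Fb$ of $\FF$. The valuation of a matrix or of a polynomial is the least valuation of its coefficients.

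\section{Wieferich primes and $L$-series}

In this section we prove Theorem~\ref{thm:A} and compare it with the results of~\cite{CGL}.

\subsection{Review on Anderson modules and their $L$-series}\label{ssec:review}

An \emph{Anderson module} of dimension $n$ over $\cO$ is an $\FF$-algebra homomorphism $E:A\to M_n(\cO)\{\tau\}$ with
\[
E_t=G_0+G_1\tau+\dots+G_r\tau^r,\qquad G_0-t\text{ nilpotent},
\]
where $\tau$ is the $q$-th power map. A basis of $\cO$ over $A$ turns $E$ into an Anderson module over $A$, whose points in an $A$-algebra $S$ are $E(\cO\otimes_AS)$. This restriction of scalars preserves $L$-series, units and ordic valuations. \emph{We therefore assume from now on that $\cO=A$.}

Let $S$ be an $A$-algebra, or a quotient of two ideals of one. We write $\ET(S)$ for the $A[T]$-module $S[T]^n$ on which $t$ acts by $\ET_t=\sum G_iT^i\tau^i$, with $\tau(T)=T$. We put $E^{[k]}(S)=\ET(S)/\eps^k\ET(S)$. If $k$ is a power of the characteristic, then $\eps^k=T^k-1$. In that case a normal basis $(\beta^{q^j})_j$ of $\FF_{q^k}$ gives an isomorphism $E^{[k]}(S)\simeq E(S\otimes\FF_{q^k})$, by $sT^j\mapsto s\otimes\beta^{q^j}$.

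We write $\Lie(S)$ for $S^n$ with $t$ acting by $G_0$. Fix a power $Q\ge n$ of $q$. For $a\in A$, the element $a^Q$ acts on $\Lie(S)$ as a scalar. Hence $\Lie(A)$ is free of rank $n$ over $A$, and $\Lie(K)$ and $\Lie(A_\p)$ are obtained from it by extension of scalars.

For finite $S$, the module $\ET(S)$ is the cokernel of the injective endomorphism $t-\ET_t$ of $A[T]\otimes_\FF S^n$. Let $|\ET(S)|\in A[T]$ be its determinant, which is monic in $t$. We set
\[
P_\p(T)=\p^{-n}\,|\ET(\FF_\p)|,\qquad L(E;T)=\prod_\q P_\q(T)^{-1},\qquad L_\p(E;T)=P_\p(T)\,L(E;T).
\]
One has $P_\p\equiv1\pmod{T^{\deg\p}}$ and $P_\p(1)\ne0$. The series $L_\p(E;T)$ has $\p$-integral coefficients and constant term $1$, and it lies in $K_\p\langle T\rangle$ by~\cite{lucas}. It thus has a nonzero expansion in
\[
\Lambda=A_\p[\![\eps]\!].
\]
The first nonzero coefficient of this expansion is the \emph{special value} $L_\p^*(E;1)\in A_\p$.

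Let $\sum e_i\tau^i$ and $\sum\ell_i\tau^i$ be the exponential and the logarithm of $E$. Put $\exp^\sim=\sum e_iT^i\tau^i$ and $\logT=\sum\ell_iT^i\tau^i$. With $K_\infty=\FF(\!(1/t)\!)$, the module of \emph{$T$-twisted units} is
\[
\Gamma^\sim=\ET(A)\cap\exp^\sim\big(\Lie(K_\infty)\langle T\rangle\big),
\]
and $\Gamma_k$ is its image in $E^{[k]}(A)$. We use the integral form of the class formula of \cite{ANT} given by the main theorem of~\cite{CGL2}. Since finitely generated projective $A[T]$-modules are free, it reads as follows.

\begin{thm}[\cite{CGL2}]\label{thm:class}
The $A[T]$-module $\Gamma^\sim$ has a basis $x_1,\dots,x_n$ such that
\[
\det(\logT x_1,\dots,\logT x_n)=L(E;T)\quad\text{in }K[\![T]\!],
\]
the determinant being taken in an $A$-basis of $\Lie(A)$.
\end{thm}

\subsection{Ordic valuations}

We check that our ordic valuation extends that of~\cite{CGL}.

\begin{lem}\label{lem:compare}
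Let $\phi$ be a Drinfeld module over $A$, and let $\p$ be a place, with $\deg\p>1$ if $q=2$. Let $x\in\phi(A)$ be a non-torsion point with $\p\nmid x$. Then $c_\p(A\cdot x)$ is the largest $c$ such that $x$ has the same annihilator modulo $\p$ and modulo $\p^{c+1}$.
\end{lem}

\begin{proof}
Let $b$ generate the annihilator of $x$ modulo $\p$. The largest $c$ in question is $v_\p(\phi_b(x))-1$. The module $\phi(\FF_\p)/A\cdot x$ has dimension less than $\deg\p$ over $\FF$, so its $\p$-part is zero. Therefore $\widehat\phi_\p/A_\p\cdot x\simeq\phi(\p A_\p)/A_\p\cdot\phi_b(x)$. The logarithm is a linear bijective isometry $\phi(\p A_\p)\to\p A_\p$ by \cite[\S2.1]{CGL}. So this quotient has length $v_\p(\phi_b(x))-1$.
\end{proof}

\subsection{Connection with special values of $L$-series}

We treat all $k$ at once by working over $\Lambda$. Put $\cE_j=\Lambda\otimes_{A[T]}\ET(A/\p^j)$ and $\cE=\varprojlim\cE_j$. Let $U\subset\cE$ be the $\Lambda$-span of $x_1,\dots,x_n$, and let $X=\cE/U$. Inverse limits of compact modules are exact, so
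\begin{equation}\label{eq:control}
X/\eps^kX=\widehat{E^{[k]}}_\p\big/A_\p\Gamma_k .
\end{equation}
We write $\ch$ for the characteristic ideal of a finitely generated torsion $\Lambda$-module.

\begin{prop}\label{prop:iwasawa}
The $\Lambda$-module $X$ is finitely generated and torsion, and it has no nonzero finite submodule. Its characteristic ideal is generated by $L_\p(E;T)$.
\end{prop}

\begin{proof}
The coefficients of the logarithm satisfy
\[
G_0\ell_i-\ell_i\,\tau^i(G_0)=\sum_{l\ge1}\ell_{i-l}\,\tau^{i-l}(G_l).
\]
The operator applied to $\ell_i$ on the left is $t-t^{q^i}$ plus an integral operator whose $(2n-1)$-th power is zero. As $v_\p(t-t^{q^i})\le1$, we get $v_\p(\ell_i)\ge-(2n-1)i$.

Fix $j=2n$. If $j\le v_\p(y)<\infty$ and $i\ge1$, then $v_\p(\ell_i\tau^i(y))>v_\p(y)$, and this valuation tends to infinity with $i$. So $\logT$ induces $A[T]$-linear isomorphisms $\ET(\p^j/\p^{j'})\simeq\Lie(\p^j/\p^{j'})[T]$ for all $j'\ge j$. We tensor with the flat $A[T]$-algebra $\Lambda$ and pass to the limit. This gives an exact sequence
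\[
0\longrightarrow\cE'\longrightarrow\cE\longrightarrow\cE_j\longrightarrow0,\qquad\cE'\simeq\Lambda\otimes_A\Lie(\p^j).
\]
The module $\cE'$ is free of rank $n$. For $i\ge1$ the map $\tau$ vanishes on $\p^i/\p^{i+1}$. Hence $\cE_j$ has a square presentation with determinant
\[
a=|\ET(A/\p^j)|=\p^{nj}P_\p(T).
\]
In particular $\cE$ is finitely generated, of rank $n$ and of projective dimension at most $1$.

The points $a\cdot x_i$ lie in $\ET(\p^j)$. Their images in $\cE'$ are the expansions at $T=1$ of the Tate series $\logT(a\cdot x_i)=a\cdot\logT x_i$. The Fitting ideal of $\Lie(A)/\Lie(\p^j)$ is $(\p^{nj})$. By Theorem~\ref{thm:class}, the determinant of these series in a suitable basis of $\Lie(\p^j)$ is therefore
\[
\p^{-nj}a^nL(E;T)=a^{n-1}L_\p(E;T)\ne0 .
\]
Thus $U$ is free of rank $n$, and $X$ is torsion of projective dimension at most $1$. Since $\Lambda$ is regular of dimension $2$, the module $X$ has no nonzero finite submodule. Finally
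\[
a^n\ch(X)=\ch(\cE/aU)=\ch(\cE_j)\ch(\cE'/aU)=\big(a^nL_\p(E;T)\big).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Put $\mu=v_\p(L_\p^*(E;1))$. Let $X_0\subset X$ consist of the elements killed by a power of $\eps$, and let $X'=X/X_0$.

The module $X_0$ is finitely generated of rank $\rho$ over $A_\p$. Its $A_\p$-torsion is a finite submodule of $X$, so $X_0$ is free. It follows that $\eps^\rho X_0=0$. On $X'$ the element $\eps$ is injective, so $X'$ has projective dimension at most $1$. It thus has a square presentation, whose determinant is $\eps^{-\rho}L_\p(E;T)$ up to a unit. Hence $X'/\eps X'$ has length $\mu$.

Let $k\ge\rho$. Multiplication by $\eps^k$ induces an isomorphism $X'\simeq\eps^kX$. The kernel of $X/\eps^{k+1}X\to X/\eps^kX$ is therefore finite, of length $\mu$. So the lengths of the torsion submodules differ by $\mu$, and \eqref{eq:control} gives the first assertion.

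Moreover $X_0\cap\eps^kX=0$. The free module $X_0$ thus embeds in $X/\eps^kX$, with cokernel $X'/\eps^kX'$ of length $k\mu$. Together with the first assertion, this yields
\begin{equation}\label{eq:bounds}
(k-\rho)\mu\le c_\p(\Gamma_k)\le k\mu\qquad(k\ge\rho),
\end{equation}
and the second assertion follows.
\end{proof}

\subsection{The smallness condition}\label{ssec:small}

Let $E=\phi$ be a Drinfeld module over $A$. Suppose that $U$ is generated by $\eps^ky(T)$, where $y\in A[T]$ and the point $x=y(1)$ is not torsion. The proof of Proposition~\ref{prop:iwasawa} shows that $L_\p(\phi;T)$ is, up to a unit of $\Lambda$, equal to $\p^{-j}\eps^k\logT(a\cdot y)$. The last factor is nonzero at $T=1$, so $\rho=k$. There is an exact sequence
\[
0\longrightarrow\widehat\phi_\p/A_\p\cdot x\xrightarrow{\ \eps^k\ }X/\eps^{k+1}X\longrightarrow X/\eps^kX\longrightarrow0
\]
whose first term is finite. Theorem~\ref{thm:A} then becomes
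\begin{equation}\label{eq:onepoint}
v_\p\big(L_\p^*(\phi;1)\big)=c_\p(A\cdot x).
\end{equation}
When $\phi$ is small, the generator $\exp^\sim(L(\phi;T))$ of $\Gamma^\sim$ lies in $\FF[T]$ by \cite[\S2.4]{CGL}. If $1$ is not torsion, we may thus take $y=1$. With Lemma~\ref{lem:compare}, this is the theorem quoted in the introduction.

\begin{ex}
Take the Carlitz module with $q=2$, the case excluded by Thakur. The point $1$ generates $\Gamma^\sim$, and it is torsion at $T=1$. In $\ET(A)$ one computes $(t^2+t)\cdot1=\eps\,(t^2+t+T)$. If $\deg\p>1$, then $t^2+t$ is a unit of $\Lambda$, and \eqref{eq:onepoint} holds with the non-torsion point $x=t^2+t+1$.
\end{ex}

\section{Statistics on special values}

This section contains the proof of Theorem~\ref{thm:B}. From now on the entries of the $G_i$ are written as polynomials in a new variable $\theta$, and $\tau$ is the $K$-linear substitution $\theta\mapsto\theta^q$. The $L$-series keep their coefficients in $K=\FF(t)$. We set
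\[
u=t^Q,\qquad u_j=u^{q^j}\quad(j\in\mathbb Z).
\]
For a matrix or an affine map $\alpha$ depending on $\theta$, we write
\[
\alpha_m(\theta)=\alpha(\theta)\,\alpha(\theta^q)\cdots\alpha(\theta^{q^{m-1}}).
\]
Affine maps are viewed as matrices in the usual way. We call $\alpha$ \emph{contracting} if
\begin{itemize}
\item $(u-\theta)\alpha$ has entries in $K[\theta]$,
\item $\alpha$ is invertible over $K(\theta)$, and
\item the linear part of $\alpha_m$ tends to $0$ in $\FF[\theta](\!(1/t)\!)$.
\end{itemize}

\subsection{The $L$-series modulo $\p$}

\begin{lem}\label{lem:M}
There is a contracting matrix $M$, of some size $N\ge0$, such that for all $\q$
\[
P_\q(T)=\det\big(1-TM\tau\mid(K[\theta]/\q(\theta))^N\big).
\]
\end{lem}

\begin{proof}
By definition, $P_\q$ is the determinant of $1-\sum_{i\ge1}T^i(t-G_0)^{-1}G_i\tau^i$. So the formula holds for the block companion matrix with first row $((t-G_0)^{-1}G_i)_{1\le i\le r}$ and identity blocks below the diagonal. This matrix has denominator $(t-\theta)^Q=u-\theta^Q$. Modulo $1/t$ it is constant and nilpotent, so its twisted products tend to $0$.

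Multiply it by $(u-\theta^Q)/(u-\theta)$. This scalar is $1$ modulo $1/t$. It equals $\tau(f)/f$ for $f=\prod_{1\le q^j<Q}(u-\theta^{q^j})$, which is a unit modulo every $\q(\theta)$, so the determinants are unchanged. The resulting matrix $M$ has all the required properties, except perhaps invertibility.

If $\det M=0$, choose $V\in\mathrm{GL}_N(K[\theta])$ such that the last row of $VM$ is zero. Replace $M$ by the upper left block of size $N-1$ of $V(\theta)M(\theta)V(\theta^q)^{-1}$. The determinants and the two other properties are preserved, and we conclude by induction on $N$.
\end{proof}

If $N=0$, all the $L$-series are equal to $1$, so we assume $N>0$. A place $\p$ is \emph{good} if $\deg\p\ge2$, the coefficients of $(u-\theta)M$ are $\p$-integral, and $\det M(\xi)\ne0$ for all roots $\xi\in\Fb$ of $\p$. All but finitely many places are good.

For a field $F\supset\FF$, the Cartier operator on $F(\theta)$ is the $F$-linear map
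\[
\cC:\ \sum_{0\le j<q}\theta^jf_j(\theta^q)\longmapsto f_{q-1}(\theta).
\]
It sends $1/(\theta-w)$ to $1/(\theta-w^q)$. A pole of order at most $a$ at $w$ gives a pole of order at most $\lceil a/q\rceil$ at $w^q$, and no other finite poles appear. Also $\deg\cC(f)+1\le(\deg f+1)/q$.

Anderson's trace formula (\cite{anderson}; see also \cite[Chapter~8]{BP}) states that, for $\Phi\in M_N(F[\theta])$,
\begin{equation}\label{eq:trace}
\prod_\q\det\big(1-T\Phi\tau\mid(F[\theta]/\q(\theta))^N\big)^{-1}=\det(1-T\kappa_\Phi).
\end{equation}
Here $\kappa_\Phi(f)=\cC(f\Phi)$ acts on row vectors of polynomials of degree at most $D'$, for any large enough $D'$.

Put $\kappa(f)=\cC(fM)$ and $n_j=1/(\theta-u_j)$. Fix $D\ge\max(1,\deg_\theta M)$. Let $W_0\subset K[\theta]^N$ be the space of row vectors of degree less than $D$, and let $W=W_0\oplus K^Nn_1$. Then $\kappa(W_0)\subset W$. For $y\in K^N$ and a variable $w$, we have
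\begin{equation}\label{eq:kappa}
\kappa\Big(\frac y{\theta-w}\Big)=\frac{yM(w)}{\theta-w^q}+yB(w),\qquad\kappa\Big(\frac y{\theta-u}\Big)=yB_0 .
\end{equation}
Here $yB(w)=\cC\big(y\,\frac{M(\theta)-M(w)}{\theta-w}\big)$. Both $yB(w)$ and $yB_0$ have degree less than $D$, and their only finite pole is at most a simple one at $u_1$. We may thus regard $B(w)$ and $B_0$ as matrices of size $N\times\dim W$. The entries of $(u-w)B(w)$ lie in $K[w]$, those of $B_0$ lie in $K$, and all are integral at good places.

On matrices $Y$ of size $N\times\dim W$, consider the affine map
\[
\alpha(\theta):\ Y\longmapsto T\big(M(\theta)Y+B(\theta)\big).
\]
Let $\cD(T;Y)$ be the determinant of the endomorphism of $W$ that is $1-T\kappa$ on $W_0$ and sends $yn_1$ to $yn_1-yY$. It is a polynomial over $K$ in $T$ and the entries of $Y$.

\begin{prop}\label{prop:modp}
For every good place $\p$ of degree $d$,
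\[
L_\p(E;T)\equiv\cD\big(T;\alpha_{d-1}(u_1)(TB_0)\big)\pmod\p .
\]
\end{prop}

\begin{proof}
We reduce all coefficients modulo $\p$. Then $u_1,\dots,u_d=u$ are the $d$ distinct roots of $\p(\theta)$ in $F=\FF_\p$. The matrix $\Phi=\p(\theta)^{2(q-1)}M$ is polynomial and divisible by $\p(\theta)$. Modulo $\q(\theta)$ with $\q\ne\p$, the operator $\Phi\tau$ is conjugate to $M\tau$. So the left side of \eqref{eq:trace} is $L_\p(E;T)\bmod\p$.

Division by $\p(\theta)^2$ conjugates $\kappa_\Phi$ to $\kappa$, acting on vectors $f$ of bounded degree with at most double poles at the $u_j$. The poles of $\kappa(f)$ are simple, except perhaps for a double pole at $u_1\ne u$. Hence those of $\kappa^2(f)$ are all simple. Also $\kappa$ lowers every degree that is at least $D$. Thus $\kappa$ is nilpotent modulo the stable subspace $W\oplus W'$, where $W'=\bigoplus_{j=2}^dF^Nn_j$. We may compute the determinant on this subspace.

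By \eqref{eq:kappa}, the block of $1-T\kappa$ from $W'$ to $W'$ is unipotent. The determinant is therefore that of the map induced by $1-T\kappa$ from $W$ to $(W\oplus W')/(1-T\kappa)W'\simeq W$. In this quotient, \eqref{eq:kappa} gives $yn_j=yY_j$ for $2\le j\le d$, where
\[
Y_d=TB_0,\qquad Y_j=\alpha(u_j)(Y_{j+1})\quad(1\le j<d).
\]
It also gives $(1-T\kappa)(yn_1)=yn_1-yY_1$. So the determinant is $\cD(T;Y_1)$.
\end{proof}

For the Carlitz module, this is the familiar congruence between $\zeta_\p$ and the truncated logarithm $\sum_{j<d}\ell_jT^j$.

\subsection{The $\p$-adic $L$-series}

The same polynomial $\cD$ computes $L_\p(E;T)$ exactly. Let $\p$ be a good place of degree $e$, and let $\xi\in A_\p$ be the root of $\p$ that is congruent to $u$. For $l\ge1$ we have $v_\p(u-u_l)\le Q$, $v_\p(u-\xi^{q^l})\le Q$ and $v_\p(u_l-\xi^{q^l})\ge q^l$. Hence, uniformly in $l\ge 1$,
\begin{equation}\label{eq:estimate}
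v_\p\big(\alpha(u_l)\big)\ge-O(1),\qquad v_\p\big(\alpha(u_l)-\alpha(\xi^{q^l})\big)\ge q^l-O(1).
\end{equation}
Put $\sigma=\alpha_e(\xi)$. Its linear part is $T^eM_e(\xi)$, and $\det(1-T^eM_e(\xi))=P_\p(T)$ by Lemma~\ref{lem:M}. So $\sigma$ has a unique fixed point $c$, and $P_\p\,c$ is polynomial in $T$.

\begin{prop}\label{prop:padic}
As $j\to\infty$, the expansions at $T=1$ of $\alpha_{je-1}(u_1)(c)$ converge coefficientwise to a matrix $Y_\p$ over $K_\p[\![\eps]\!]$, and
\[
L_\p(E;T)=P_\p(T)\,\cD(T;Y_\p).
\]
\end{prop}

\begin{proof}
Let $Y_\infty$ be the $T$-adic limit of $\alpha_m(u_1)(0)$. Proposition~\ref{prop:modp} shows that the coefficients of $T^i$ in $L(E;T)$ and in $\cD(T;Y_\infty)$ agree modulo every good place of degree greater than $i$. So $L(E;T)=\cD(T;Y_\infty)$ in $K[\![T]\!]$.

The polynomials $P_\p\cdot\alpha_{je-1}(u_1)(c)$ tend $T$-adically to $P_\p Y_\infty$. The difference of two consecutive ones is the image of $P_\p\cdot(\alpha_e(u_{je})(c)-\sigma(c))$ under the linear part of $\alpha_{je-1}(u_1)$. By \eqref{eq:estimate} its valuation is at least $q^{je}-O(j)$. So the convergence also holds in $K_\p\langle T\rangle$. Since $P_\p(1)\ne0$, we may expand at $T=1$, and the result follows.
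\end{proof}

\subsection{From one place to almost all places}

We isolate the statement that links Propositions~\ref{prop:modp} and~\ref{prop:padic}.

Let now $\alpha$ be any contracting affine automorphism of an affine space $\mathbb A$ over $K(\theta)$. Let $\p_0$ be a place of degree $e$, and let $\xi\in A_{\p_0}$ be its root congruent to $u$. Assume that $\sigma=\alpha_e(\xi)$ is invertible. The linear part of $\sigma^j=\alpha_{je}(\xi)$ tends to $0$ in the $1/t$-adic topology. Hence $\sigma$ has a unique fixed point $c\in\mathbb A(\FF_{q^e}(t))$, and $\sigma^j$ tends $1/t$-adically to the constant map $c$. The estimates \eqref{eq:estimate} still hold, so the limit
\[
y_0=\lim_{j\to\infty}\alpha_{je-1}(u_1)(c)
\]
exists in $\mathbb A(K_{\p_0})$.

\begin{thm}\label{thm:transfer}
Let $b\in\mathbb A(K)$, and let $R$ be a polynomial function on $\mathbb A$, defined over $K$, with $R(y_0)\ne0$. Then $R\big(\alpha_{\deg\p-1}(u_1)(b)\big)$ is a $\p$-adic unit for all $\p$ outside a thin set.
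\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm:B}, assuming Theorem~\ref{thm:transfer}]
Let $\rho$ be the least order of vanishing of $L_\p(E;T)$ at $T=1$ among good places, and let $\p_0$ be a good place attaining it. Reduce the map $Y\mapsto T(MY+B)$ modulo $\eps^{\rho+1}$. Take as coordinates on $\mathbb A$ the coefficients of $1,\eps,\dots,\eps^\rho$ in the entries of $Y$. Multiplication by $T$ becomes an invertible matrix over $\FF$. We thus obtain a contracting $\alpha$, and $\sigma$ is invertible because $\p_0$ is good.

Let $b$ be the class of $TB_0$, and let $R$ be the coefficient of $\eps^\rho$ in $\cD(T;Y)$. By Proposition~\ref{prop:padic}, $R(y_0)=L^*_{\p_0}(E;1)/P_{\p_0}(1)\ne0$. By Theorem~\ref{thm:transfer} and Proposition~\ref{prop:modp}, the coefficient of $\eps^\rho$ in $L_\p(E;T)$ is a unit for all good $\p$ outside a thin set. By minimality of $\rho$, this coefficient is the special value. For these places, \eqref{eq:bounds} gives $c_\p(\Gamma_k)=0$ for all $k\ge\rho$.
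\end{proof}

The next two subsections prove Theorem~\ref{thm:transfer}. Implied constants depend only on $\alpha$, $\p_0$, $b$ and $R$.

\subsection{The local solution and its algebraic relations}

Let $\Aff$ be the group of affine automorphisms of $\mathbb A$. We regard $\xi$ as an element of $\Fb$, and we put $\cK=\Fb(t)$ and $z=\theta-\xi$. Choose a nonzero multiple $g_0\in A$ of $\p_0$ such that $g_0(u-\theta)\alpha$, $g_0\sigma$ and $g_0\sigma^{-1}$ have polynomial entries. Set
\[
\Delta_m=g_0^{2m}\prod_{0\le l<m}(u-\theta^{q^l}).
\]
For $e\mid m$, the entries of $\Delta_m\alpha_m$ and of $\Delta_m\alpha_m\sigma^{-m/e}$ lie in $\Fb[t,\theta]$. They have degree $O(m)$ in $t$ and $O(q^m)$ in $\theta$.

For $e\mid m$ we have $\theta^{q^m}=\xi+z^{q^m}$, so $\alpha_e(\theta^{q^m})\equiv\sigma\pmod{z^{q^m}}$. Hence the matrices $\alpha_m\sigma^{-m/e}$ converge to some $\Psi\in\Aff(\cK[\![z]\!])$, whose coefficients lie in $\FF_{q^e}[t,1/g_0]$. It satisfies
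\begin{equation}\label{eq:Psi}
\Psi\equiv\alpha_m\sigma^{-m/e}\pmod{z^{q^m}},\qquad\alpha_m(\theta)=\Psi(z)\,\sigma^{m/e}\,\Psi(z^{q^m})^{-1}\qquad(e\mid m).
\end{equation}
We begin with the zero estimate. The idea is that $\Psi$ becomes algebraic when $t$ is specialized in a finite field.

\begin{lem}\label{lem:zero}
There is a constant $c_0$ with the following property. For $\nu\ge2$, every nonzero series that is a polynomial of degree at most $\nu$ in $\theta$ and the entries of $\Psi$, with coefficients in $\cK$, has order at most $\nu^{c_0}$ in $z$.
\end{lem}

\begin{proof}
Let $f_1,\dots,f_a$ be monomials forming a $\cK$-basis of the space of such series, so that $a\le\nu^{O(1)}$. Let $\lambda$ be the largest order of a nonzero element of this space. Let $m$ be the least positive multiple of $e$ with $q^m>\lambda$.

Consider the matrix of the coefficients of $z^0,\dots,z^\lambda$ in the series $\Delta_m^\nu f_i$. By \eqref{eq:Psi}, its entries are polynomials in $t$ of degree $O(\nu m)$. Since $\Delta_m$ is a unit of $\cK[\![z]\!]$, it has rank $a$, and the rank drops when the last column is removed. We can find a power $q'=q^{e'}$ with $e\mid e'$ and $q'=O(a\nu m)$, and an element $\zeta\in\FF_{q'}$ at which $g_0$ and some minor of size $a$ do not vanish.

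Specialize $t$ to $\zeta$. The matrix still has rank $a$, and smaller rank without its last column. So some $\Fb$-linear combination $f$ of the specialized $f_i$ has order exactly $\lambda$.

The specialization $\Psi_\zeta$ has entries in $\FF_{q'}[\![z]\!]$. By \eqref{eq:Psi}, the matrix of the $q'$-th powers of these entries is
\[
\Psi_\zeta(z^{q'})=\alpha_{e'}^{-1}\,\Psi_\zeta\,\sigma^{e'/e},
\]
with $\alpha$ and $\sigma$ specialized at $\zeta$. So the $\Fb(\theta)$-algebra $F\subset\Fb(\!(z)\!)$ generated by the entries is spanned by the monomials with all exponents less than $q'$. It is a field of degree at most $(q')^{O(1)}$ over $\Fb(\theta)$.

At each place of $F$, the same equation gives $|\Psi_\zeta|^{q'}\le|\alpha_{e'}^{-1}|\,|\Psi_\zeta|$ for the maximum norms. As $|\Psi_\zeta|\ge1$, we get $|\Psi_\zeta|\le|\alpha_{e'}^{-1}|$. The entries of $\alpha_{e'}^{-1}$ are rational functions of $\theta$ of degree $O(q')$. Thus the nonzero function $f\in F$ has at most $\nu(q')^{O(1)}$ poles, counted with multiplicity, and as many zeros. We obtain $\lambda\ll(\nu\log(\lambda+2))^{O(1)}$, which implies the lemma.
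\end{proof}

Let $I$ be the prime ideal of polynomials $P(t,\theta,\gamma)$ over $\Fb$ with $P(t,\xi+z,\Psi)=0$. Let $\cZ\subset\mathbb A^2\times\Aff$ be its zero locus, and write $\cZ_{t,\theta}$ for the fibre over a geometric point $(t,\theta)$ of the plane $\mathbb A^2$.

\begin{lem}\label{lem:Z}
There is a nonzero $g\in\Fb[t,\theta]$ with the following properties.
\begin{enumerate}
\item Where $g\ne0$, the maps $\alpha$ and $\sigma$ are defined and invertible, $c$ is defined, and $\cZ_{t,\theta}$ is nonempty of dimension $\dim\cZ-2$.
\item Where $g\ne0$, the images of the irreducible components of $\cZ_{t,\theta}$ under $\gamma\mapsto\gamma(c)$ all have the same closure.
\item The variety
\[
\cP=\big\{(t,\theta,w,\gamma,\gamma'):\ g(t,\theta)g(t,w)\ne0,\ \gamma\in\cZ_{t,\theta},\ \gamma'\in\cZ_{t,w}\big\}
\]
is irreducible, and $(t,\xi+z,\xi+z',\Psi(z),\Psi(z'))$ is a generic point of it.
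\item If $e\mid m$ and $g(t,\theta^{q^l})\ne0$ for $0\le l<m$, then $\gamma'\mapsto\alpha_m(\theta)\gamma'\sigma^{-m/e}$ is an isomorphism from $\cZ_{t,\theta^{q^m}}$ to $\cZ_{t,\theta}$.
\end{enumerate}
\end{lem}

\begin{proof}
Each property persists when $g$ is replaced by a nonzero multiple. The first holds because $\cZ$ is irreducible and dominates the plane.

For the second, let $Y=\lim\alpha_m(\theta)(0)$, a point with coordinates in $\FF[\theta](\!(1/t)\!)$. The injection $\Fb[\theta](\!(1/t)\!)\to\Fb(\!(1/t)\!)[\![z]\!]$ sends $Y$ to $\Psi(c)$, since both are limits of $\alpha_{je}(\theta)(c)$. So $Y$ and $\Psi(c)$ satisfy the same relations over $\cK(\theta)$. For $\xi'\in\FF_{q^a}$, the specialization $Y(\xi')$ is the unique fixed point of $\alpha_a(\xi')$, so its coordinates are rational in $t$.

We claim that $\cK(\theta)$ is algebraically closed in $\cK(\theta)(Y)$. Let $f$ be an algebraic element of that field, with irreducible equation $F(t,\theta,f)=0$, where $F\in\Fb[t,\theta,X]$. The field $\Fb(\theta)(\!(1/t)\!)$ contains $f$ and is a regular extension of $\Fb(\theta)$. Hence $F$ is absolutely irreducible as a polynomial in $(t,X)$ over $\Fb(\theta)$. By the Bertini--Noether theorem, $F(t,\xi',X)$ is irreducible, of the same degree in $X$, for almost all $\xi'\in\Fb$. But for almost all $\xi'$ the element $f$ specializes to a root of this polynomial in $\Fb(t)$. So $\deg_XF=1$, which proves the claim.

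The Zariski closure of $\Psi(c)$ over $\cK(\theta)$ is therefore geometrically irreducible. It is dominated by the generic fibre of $\cZ\to\mathbb A^2$. The geometric components of that fibre are Galois conjugate, so each of them dominates it. This is the second property at the generic point of $\mathbb A^2$. It extends to a dense open set by constructibility \cite[\S9]{EGA}.

The function field of $\cZ$ lies in $\cK(\!(z)\!)$, so it is regular over $\cK$. Hence the fibre product of $\cZ$ with itself over the $t$-line is irreducible once finitely many values of $t$ are removed. The given point is generic because $\cK[\![z]\!]\otimes_\cK\cK[\![z']\!]\to\cK[\![z,z']\!]$ is injective. This proves the third property.

Finally, let $P\in I$. After clearing denominators, write $P(t,\theta,\alpha_m\gamma'\sigma^{-m/e})$ as
\[
\sum_{0\le l<q^m}\theta^lP_l(t,\theta^{q^m},\gamma').
\]
By \eqref{eq:Psi} this vanishes at $\gamma'=\Psi(z^{q^m})$. These powers $\theta^l$ are linearly independent over $\cK(\!(z^{q^m})\!)$, so each $P_l$ lies in $I$. Thus the map in the fourth property lands in $\cZ_{t,\theta}$. Conversely, \eqref{eq:Psi} shows that $P(t,\theta^{q^m},\alpha_m^{-1}\gamma\sigma^{m/e})$ lies in $I$ once denominators are cleared. So the inverse map lands in $\cZ_{t,\theta^{q^m}}$.
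\end{proof}

\subsection{The auxiliary polynomial}

We write $d=s+m+i$, where $s$ and $m$ are positive multiples of $e$. At a root of a place of degree $d$ we have $u_{s+m}=u_{-i}$, and so
\begin{equation}\label{eq:cut}
\alpha_{d-1}(u_1)=\alpha_{s-1}(u_1)\,\alpha_m(u_s)\,\alpha_i(u_{-i}).
\end{equation}
We treat the long middle factor as an unknown $h\in\Aff$, and set
\[
\Theta(h)=R\big(\alpha_{s-1}(u_1)\,h\,\alpha_i(u_{-i})(b)\big).
\]
In the next lemma $t$ is generic, and fibres are taken over an algebraic closure $\Omega$ of $\cK$. It is the only place where the hypothesis $R(y_0)\ne0$ is used.

\begin{lem}\label{lem:nonzero}
If $s$ and $i$ are large enough, the function $\Theta(\gamma\,\sigma^{m/e}\gamma'^{-1})$ does not vanish identically on any irreducible component of $\cZ_{t,u_s}\times\cZ_{t,u_{-i}}$.
\end{lem}

\begin{proof}
Fix a large multiple $s_0$ of $e$, such that $g(t,u_l)\ne0$ for $|l|\ge s_0$. By \eqref{eq:estimate}, the matrices $\alpha_{je}(u_{s_0})\sigma^{-j}$ converge $\p_0$-adically. For $s_0$ large, their limit $\Psi_0$ is congruent to $1$, hence invertible.

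Let $P\in I$. By \eqref{eq:Psi}, $\Delta_{je}^{\deg P}P(t,\theta,\alpha_{je}\sigma^{-j})$ is a polynomial of $\Fb[t,\theta]$ divisible by $(\theta-\xi)^{q^{je}}$. At $\theta=u_{s_0}$ its $\p_0$-adic valuation is at least $q^{je}$, while that of $\Delta_{je}$ is $O(j)$. In the limit we get $P(t,u_{s_0},\Psi_0)=0$. So $\Psi_0$ is a point of $\cZ_{t,u_{s_0}}$ over an algebraic closure of $K_{\p_0}$.

At this point, the function
\[
R_0(\gamma)=R\big(\alpha_{s_0-1}(u_1)\,\gamma(c)\big)
\]
takes the value $R(y_0)\ne0$. It depends only on $\gamma(c)$. By Lemma~\ref{lem:Z}(2), it is therefore nonzero on every component of $\cZ_{t,u_{s_0}}$.

Let $i_0\equiv d\pmod e$ with $s_0\le i_0<s_0+e$. For $s\ge s_0$ and $i\ge i_0$, Lemma~\ref{lem:Z}(4) identifies $\cZ_{t,u_s}\times\cZ_{t,u_{-i}}$ with $\cZ_{t,u_{s_0}}\times\cZ_{t,u_{-i_0}}$. Under this identification our function becomes
\[
(\gamma,\gamma')\longmapsto R\Big(\alpha_{s_0-1}(u_1)\,\gamma\,\sigma^{(d-s_0-i_0)/e}\,\gamma'^{-1}\alpha_{i_0}(u_{-i_0})(b)\Big).
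\]
There are finitely many values of $i_0$ and finitely many components. On each component choose an $\Omega$-point with $R_0(\gamma)\ne0$, and extend the $1/t$-adic absolute value to $\Omega$. As $d\to\infty$, the value of the function at this point tends to $R_0(\gamma)$. So it is nonzero for large $d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:transfer}]
Fix $\delta>0$ with $1-5\delta>5c_0\delta/3$. For large $d$, choose the decomposition with $s=2\delta d+O(1)$ and $i=3\delta d+O(1)$. Put $H=q^{s+i}$. Consider the morphism
\[
\pi:\cP\longrightarrow\mathbb A^3\times\Aff,\qquad(t,\theta,w,\gamma,\gamma')\longmapsto(t,\theta,w,\gamma\,\sigma^{m/e}\gamma'^{-1}),
\]
and let $a\ge3$ be the dimension of its image. It is bounded independently of $d$.

\emph{Step 1: a subvariety of codimension $3$.} The curve $(\theta,w)=(u_s,u_{-i})$ in $\mathbb A^3$ has the injective parametrization
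\[
t=\omega^{q^i},\qquad\theta=\omega^{QH},\qquad w=\omega^Q .
\]
We restrict it to the dense open set of those $\omega$ for which $g(t,\theta)g(t,w)\ne0$ and all the terms in the definition of $\Theta$ are defined. Let $\cY$ be the set of points of $\pi(\cP)$ that lie above this open curve and satisfy $\Theta(h)=0$.

The fibres of $\cP\to\mathbb A^3$ have dimension $\dim\cP-3$. By Lemma~\ref{lem:nonzero}, the fibre of $\pi^{-1}(\cY)$ over the generic point of the curve has smaller dimension. So $\dim\pi^{-1}(\cY)\le\dim\cP-3$. As $\cP$ is irreducible, every nonempty fibre of $\pi$ has dimension at least $\dim\cP-a$. Hence $\dim\cY\le a-3$.

\emph{Step 2: its degree.} The set $\cY$ is the image of an open subset of the set of tuples $(\omega,\gamma,\gamma',h)$ that satisfy
\[
\gamma\in\cZ_{t,\theta},\qquad\gamma'\in\cZ_{t,w},\qquad h\gamma'=\gamma\,\sigma^{m/e},\qquad\Theta(h)=0 .
\]
With denominators cleared, these equations have degree $O(H+dq^i)=O(H)$ in $\omega$. They have degree $O(1)$ in the other variables, whose number $N'$ is fixed.

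Embed $\mathbb P^1\times\mathbb P^{N'}$ by all monomials of a large enough bidegree $(O(H),O(1))$. The image has degree $O(H)$, and the equations become linear. By the refined B\'ezout theorem \cite[Example~12.3.1]{fulton}, the degrees of the components of their zero set add up to $O(H)$. The map to $(t,\theta,w,h)$ is a linear projection, so it does not increase degrees. Thus $\cY$ lies in a union of irreducible varieties of dimension at most $a-3$ and of total degree $O(H)$.

\emph{Step 3: the polynomial.} On an irreducible variety of dimension $j$ and degree $D$, the polynomials of degree at most $\nu$ induce a space of functions of dimension between $\binom{\nu+j}j$ and $D\binom{\nu+j}j$. The lower bound comes from $j$ algebraically independent coordinates, and the upper bound is Chardin's theorem~\cite{chardin}. So this dimension is at least $\nu^a/a!$ on $\pi(\cP)$, and it is $O(H\nu^{a-3})$ on $\cY$.

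For some $\nu=O(H^{1/3})$ there is therefore a polynomial $P(t,\theta,w,h)$ over $\Fb$, of degree at most $\nu$, that vanishes on $\cY$ but not on $\pi(\cP)$.

\emph{Step 4: nonvanishing.} By Lemma~\ref{lem:Z}(3), the series
\[
G(z,z')=P\big(t,\xi+z,\xi+z',\Psi(z)\sigma^{m/e}\Psi(z')^{-1}\big)=\sum_lG_l(z)\,z'^{\,l}
\]
is nonzero. By Lemma~\ref{lem:zero}, the first nonzero $G_l$ has order at most $\nu^{c_0}$. For large $d$ this is less than $q^m$, by the choice of $\delta$. So $G(z,z^{q^m})\ne0$. By \eqref{eq:Psi}, this means that
\[
F(t,\theta)=\Delta_m^\nu\,P\big(t,\theta,\theta^{q^m},\alpha_m(\theta)\big)\in\Fb[t,\theta]
\]
is nonzero. Its degree in $\theta$ is $O(\nu q^m)$. Its degree in $t$ is $O(\nu m)=O(d\,q^{5\delta d/3})$, which is less than $q^s$ for large $d$. Therefore $F(t,u_s)$ is a nonzero polynomial in $t$, of degree $O(\nu q^{s+m})$.

\emph{Step 5: counting.} Let $\p$ be a place of large degree $d$. Then $R(\alpha_{d-1}(u_1)(b))$ is $\p$-integral, since $\p\nmid u-u_l$ for $0<l<d$. Suppose that it is not a unit, and specialize $t$ to a root of $\p$.

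Assume that $g(t,u_l)\ne0$ for $s\le l\le s+m$. Choose $\gamma'\in\cZ_{t,u_{s+m}}$. By Lemma~\ref{lem:Z}(4), the element $\gamma=\alpha_m(u_s)\gamma'\sigma^{-m/e}$ lies in $\cZ_{t,u_s}$. So $(t,u_s,u_{s+m},\alpha_m(u_s))$ lies in $\pi(\cP)$. By \eqref{eq:cut} it lies in $\cY$, and hence $F(t,u_s)=0$.

In all cases, every root of $\p$ is thus a root of the nonzero polynomial
\[
F(t,u_s)\prod_{l=s}^{s+m}g(t,u_l).
\]
This polynomial depends only on $d$, and its degree is $O(\nu q^{d-i})=O(q^{(1-4\delta/3)d})$. The theorem follows.
\end{proof}

\subsection{Discussion}

The proof of Theorem~\ref{thm:B} leaves two questions open. First, the exponent $\eta$ depends on $E$ and is very small. We obtain neither the true order of magnitude of the exceptional set nor an exponent independent of $E$.

Second, the $L$-series of a general Anderson motive~\cite{CG} is given by a matrix $M$ that need not be contracting. Proposition~\ref{prop:modp} does not use that $M_m$ tends to $0$, but Lemmas~\ref{lem:Z} and~\ref{lem:nonzero} do. We do not know whether the special value is a unit at almost all places without this condition.

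\end{document}
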